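# Bosonic Partition Functions of the Stephanov Model at Nonzero Quark Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the one-flavor and the phase quenched bosonic partition functions of Stephanov's random matrix model at finite matrix size, for any topological charge and for complex quark mass and chemical potential. At real chemical potential the one-flavor result was known only for zero mass and zero topological charge. We then derive the thermodynamic limit for all positive $m$ and $\mu$. The entire first order line of the fermionic theory persists in the bosonic theory. It lies strictly inside a region bounded by second order lines, and in this region the bosonic partition function factorizes with an explicit prefactor. The phase quenched bosonic partition function is finite for $m>\mu$ and has a second order transition at $\mu^2=1+m^2$.

## 1 Introduction

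Inverse determinants of the Dirac operator, or bosonic quarks, enter the generating functions of QCD Dirac spectra. At nonzero chemical potential the eigenvalues spread into the complex plane and can come arbitrarily close to the quark mass. The average inverse determinant is then not analytic in the mass, and its phases may differ from those of the average determinant.

This is well understood in the microscopic domain. Osborn's two-matrix model [1] has a known joint eigenvalue density, and its bosonic partition function is the Cauchy transform of an orthogonal polynomial [2, 3]. Splittorff and Verbaarschot evaluated the microscopic limit of this transform and found a transition at $\mu=m_\pi/2$ [4] (see also [5]). However, that model has no transition to nonzero baryon density. Stephanov's model [6, 7] does have one, but no joint eigenvalue density is available for it.

Kellerstein and Verbaarschot [8] obtained the bosonic partition function of the Stephanov model in two cases. The first is imaginary chemical potential, a Hermitian problem that was later solved for general sources [9]. The second is real chemical potential at zero mass and zero topological charge, where the problem reduces to the Ginibre ensemble. There they found that the first order transition of the fermionic theory survives. This reduction fails at any nonzero mass. Whether the result for imaginary chemical potential can then be continued analytically was asked in [10].

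In this paper we solve the model at nonzero mass. The main observation is that an inverse determinant requires the distribution of only one eigenvalue and its eigenvector. This distribution follows from the Kac–Rice formula, in the spirit of the partial Schur decomposition [11] and of Fyodorov's treatment of deformed Ginibre matrices [12].

The model and this reduction are discussed in section 2. The phase quenched partition function is evaluated in section 3 and the one-flavor partition function in section 4. In section 5 we derive the phase diagram at real chemical potential, with the main results given in (5.3) and (5.4). We conclude in section 6, and three appendices contain the remaining steps.

## 2 Random Matrix Theory

### 2.1 Definitions

The Dirac operator is

$$
D=\begin{pmatrix} m& A\\ B& m\end{pmatrix},\qquad A=C+\mu E,\qquad B=-C^\dagger+\mu E^\dagger . \tag{2.1}
$$

Here $C$ is a complex $(n+\nu)\times n$ matrix with weight $e^{-\bar n\,{\rm Tr}\,CC^\dagger}$, and $E$ is the $n\times n$ identity with $\nu\ge0$ rows of zeros appended. With $M=m^2$ and $H=BA$ we have $\det D=m^\nu\det(M-H)$. We study

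$$
Z_1=\langle\det D\rangle,\qquad Z_{-1}=\Big\langle\frac1{\det D}\Big\rangle,\qquad Z_\epsilon=\Big\langle\frac1{\det(D^\dagger D+\epsilon^2)}\Big\rangle . \tag{2.2}
$$

The smooth normalization factor of [8] is omitted. We write $m=m_R+im_I$ and $\mu=\mu_R+i\mu_I$, and assume $m\neq0$, $\mu_R\ne0$ and $n\ge2$.

Finite $n$ results are given for $\bar n=1$. Large $n$ results are given for $\bar n=n$ at fixed $\nu$. They follow by the substitution $(m,\mu)\to\sqrt n\,(m,\mu)$, with a factor $n^{-n-\nu/2}$ for each power of $\det D$. We use the abbreviations

$$
{\cal I}(z)=\frac{I_\nu(2\sqrt z)}{z^{\nu/2}},\qquad {\cal K}(z)=\frac{K_\nu(2\sqrt z)}{z^{\nu/2}},\qquad \gamma_\nu=\frac{\sqrt\pi}{2\Gamma(\nu+\frac12)} . \tag{2.3}
$$

### 2.2 Splitting off One Eigenvalue

Almost surely $A$ is injective and $H$ has simple spectrum. The latter holds because the discriminant of $H$ is a polynomial in $C$ and $C^*$ whose leading part is the discriminant of $-C^\dagger C$. The eigenvalues of $H$ then correspond one-to-one to the solutions $(u,v)\in\mathbb{CP}^{n+\nu-1}\times\mathbb{CP}^{n-1}$ of

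$$
\Pi_uAv=0,\qquad \Pi_vBu=0, \tag{2.4}
$$

where $u$ and $v$ are unit vectors and $\Pi_u=1-uu^\dagger$. At a solution $Av=pu$ and $Bu=qv$, with

$$
p=c+\mu w,\qquad q=-c^*+\mu w^*,\qquad c=u^\dagger Cv,\qquad w=u^\dagger Ev . \tag{2.5}
$$

The eigenvalue is $\lambda=pq$. The other eigenvalues are those of $H'=B'A'$, where $A'=\Pi_uA\Pi_v$ and $B'=\Pi_vB\Pi_u$ act between $v^\perp$ and $u^\perp$.

For fixed $(u,v)$ the four blocks $c$, $\Pi_uCv$, $\Pi_vC^\dagger u$ and $C'=\Pi_uC\Pi_v$ are independent standard Gaussians. Therefore $H'$ is the model (2.1) of size $n-1$ with $E$ replaced by $\Pi_uE\Pi_v$. This matrix has singular values $1,\dots,1,\sqrt r$, where $r=1-|\Pi_vE^\dagger u|^2$.

The left-hand sides of (2.4) form a smooth nondegenerate Gaussian field, so the Kac–Rice formula applies [13]. It states that the average of a weighted sum over the zeros is the integral over $(u,v)$ of the density of the field at zero, multiplied by the conditional average of the weight times the absolute Jacobian. The ingredients are as follows.

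- The density at zero is $\pi^{-(2n+\nu-2)}e^{-|\mu|^2(2-|w|^2-r)}$.
- The linearization of (2.4) is the complex linear map $(\delta u,\delta v)\mapsto(A'\delta v-p\,\delta u,\;B'\delta u-q\,\delta v)$. Its real Jacobian is $|p|^{2\nu}|\det(\lambda-H')|^2$.
- The volume of $\mathbb{CP}^k$ is $\pi^k/k!$.

For a function $g$ of $\lambda$ and the spectrum of $H'$ we thus have

$$
\Big\langle\sum_k g(\lambda_k,H_k')\Big\rangle=\frac{\big\langle e^{-|\mu|^2(2-|w|^2-r)}\,|p|^{2\nu}\,|\det(\lambda-H')|^2\,g\big\rangle_{u,v,c,C'}}{(n+\nu-1)!\,(n-1)!}, \tag{2.6}
$$

with $u$ and $v$ uniformly distributed. This is an identity of measures, so it holds whenever $g$ is nonnegative or absolutely integrable.

To simplify (2.6), let $V$ be the $(\nu+1)$-dimensional space spanned by $Ev$ and $\ker E^\dagger$. The projection of $u$ onto $V$ is $\sqrt r\,\hat u$, where $\hat u$ is a uniform unit vector and $r$ has density $\frac{(n+\nu-1)!}{\nu!(n-2)!}r^\nu(1-r)^{n-2}$. We regard $(p,\hat u)$ as polar coordinates for

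$$
\mathbf c=p\,\hat u-\mu\sqrt r\,Ev\in V .
$$

Then $d\mathbf c/\pi^{\nu+1}=|p|^{2\nu}d^2p\,d\hat u/(\pi\,\nu!)$, and

$$
|\mathbf c|^2=|c|^2+|\mu|^2(r-|w|^2),\qquad \lambda=\mu^2r+2i\mu\sqrt r\,\eta-|\mathbf c|^2,
$$

where $\eta={\rm Im}\,(Ev)^\dagger\mathbf c$. Denoting the other real components of $\mathbf c$ by $\mathbf k\in\mathbb R^{2\nu+1}$, we obtain

$$
\Big\langle\sum_k g(\lambda_k,H_k')\Big\rangle=\int d\sigma\,\big\langle|\det(\lambda-H')|^2g\big\rangle_{C'},\qquad \lambda=(\mu\sqrt r+i\eta)^2-k^2, \tag{2.7}
$$

$$
d\sigma=\frac{r^\nu(1-r)^{n-2}e^{-2|\mu|^2(1-r)}}{(n-1)!\,(n-2)!}\,e^{-\eta^2-k^2}\,\frac{dr\,d\eta\,d\mathbf k}{\pi^{\nu+1}} . \tag{2.8}
$$

We can also trade $(\eta,k^2)$ for $\lambda$, using $d^2\lambda=2|\mu_R|\sqrt r\,d\eta\,dk^2$. At the point $\lambda=m^2$ one has $\mu_R^2r\,k^2=(\mu_R^2r-m_R^2)(\mu_R^2r+m_I^2)$. This gives $d\sigma=\sigma(\lambda,r)\,dr\,d^2\lambda/\pi$ with

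$$
\sigma(m^2,r)=\frac{\gamma_\nu(1-r)^{n-2}\big[(\mu_R^2r-m_R^2)(\mu_R^2r+m_I^2)\big]^{\nu-\frac12}}{(n-1)!\,(n-2)!\,\mu_R^{2\nu}}\;e^{|\mu|^2(r-2)+{\rm Re}(\mu^*m^2)/\mu_R} \tag{2.9}
$$

for $\mu_R^2r>m_R^2$, and $\sigma=0$ otherwise.

## 3 Phase Quenched Partition Function

An eigenvalue of $H$ close to $M$ makes $Z_\epsilon$ diverge logarithmically. In the coefficient of the logarithm, the remaining inverse determinants cancel the factor $|\det(\lambda-H')|^2$ in (2.7). The limit is carried out in Appendix A, and for $n\ge3$ the result is

$$
Z_{\rm pq}\equiv\lim_{\epsilon\to0}\frac{Z_\epsilon}{\log\epsilon^{-2}}=|m|^{-2\nu}\int_0^1dr\,\sigma(m^2,r). \tag{3.1}
$$

For real $\mu>|m_R|$ we set $X=\mu^2r$ and find

$$
Z_{\rm pq}=\frac{\kappa\gamma_\nu\, e^{{\rm Re}\,M}}{|m|^{2\nu}}\int_{m_R^2}^{\mu^2}dX\,\big[(X-m_R^2)(X+m_I^2)\big]^{\nu-\frac12}(\mu^2-X)^{n-2}e^X, \tag{3.2}
$$

where

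$$
\kappa=\frac{e^{-2\mu^2}}{(n-1)!\,(n-2)!\,\mu^{2(n+\nu-1)}} .
$$

In the microscopic limit ($\bar n=n$ with $nm$ and $n\mu^2$ fixed), the mass dependence of (3.2) becomes $e^{-n\,{\rm Re}\,M/2\mu^2}K_\nu(n|m|^2/2\mu^2)$. This is the known universal result [2, 14].

Now let $0<m<\mu$ be fixed, and define

$$
\delta=\mu^2-m^2,\qquad b(x)=\max_{x^2\le X<\mu^2}\big[X+\log(\mu^2-X)\big].
$$

The maximum is at $X=\max(x^2,\mu^2-1)$. Since the integrand of (3.2) is positive, Laplace's method gives

$$
\beta\equiv\lim_{n\to\infty}\frac{\log Z_{\rm pq}}n=2-2\mu^2-\log\mu^2+m^2+b(m)=\begin{cases}2-2\delta+\log(\delta/\mu^2),&\delta\le1,\\ 1-\delta-\log\mu^2,&\delta\ge1.\end{cases} \tag{3.3}
$$

It was argued in [8] that the phase quenched bosonic theory always has a pion condensate and has no phase transition. For the Stephanov model, both statements need modification outside the microscopic domain. First, (3.3) has a second order transition at $\mu^2=1+m^2$. Second, for $m>\mu$ the Hermitian part of $D$ is bounded below by $m-\mu$, and so are the singular values of $D$. Then $Z_\epsilon$ stays finite, and the pion condensate $n^{-1}\partial_\epsilon\log Z_\epsilon$ is $O(\epsilon)$ uniformly in $n$.

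## 4 One Flavor Partition Function at Complex Chemical Potential

### 4.1 The Fermionic Partition Function

If $E$ is replaced by a matrix with singular values $e_j$, the usual Hubbard–Stratonovich transformation [7, 15] gives

$$
\langle\det D\rangle=\int\frac{d^2\zeta}\pi\, e^{-|\zeta|^2}(m+\zeta)^\nu\prod_j\big[(m+\zeta)(m+\zeta^*)-\mu^2e_j^2\big]. \tag{4.1}
$$

After shifting $\zeta$ and integrating over its phase we obtain

$$
Z_1=m^\nu e^{-M}\int_0^\infty dS\,S^\nu e^{-S}\,{\cal I}(MS)\,(S-\mu^2)^n . \tag{4.2}
$$

In the same way $\langle\det(\lambda-H')\rangle_{C'}=F(\lambda,\mu^2r)$, where

$$
F(\lambda,X)=e^{-\lambda}\int_0^\infty dS\,S^\nu e^{-S}\,{\cal I}(\lambda S)\,(S-\mu^2)^{n-2}(S-X) \tag{4.3}
$$

is a polynomial of degree $n-1$ in $\lambda$.

### 4.2 The Bosonic Partition Function

We insert the partial fraction expansion

$$
\frac1{\det(M-H)}=\sum_k\frac1{(M-\lambda_k)\det(\lambda_k-H_k')}
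$$

into (2.7). One determinant cancels, and only the conjugate determinant remains to be averaged. This results in

$$
Z_{-1}=m^{-\nu}\int\frac{d^2\lambda}{\pi}\,\frac1{m^2-\lambda}\int_0^1dr\,\sigma(\lambda,r)\,F(\lambda,\mu^2r)^* . \tag{4.4}
$$

The same calculation with absolute values gives a finite result, because $\int dr\,\sigma$ is bounded near $\lambda=M$ and (2.8) has Gaussian tails. Hence $1/\det D$ is integrable and (4.4) is justified. By dominated convergence it also equals the regularized partition function used in [8].

Equation (4.4) holds for all $\nu$ and for complex $m$ and $\mu$. It replaces the Cauchy transform of [2, 3], with the eigenvector overlap $r$ as one additional integration variable.

### 4.3 Limiting Cases

As a check of the normalization, take $n=2$, where $F=\lambda+\nu+1-\mu^2r$. The averages of $F^*$ and $\lambda F^*$ over $\eta$ and $\mathbf k$ are $0$ and $\nu+1+2|\mu|^2r$. The $r$ integral then gives $m^\nu Z_{-1}\sim M^{-2}$ at large mass, as it must.

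For real $m>|\mu_R|$ the Hermitian part of $M-H$ is positive, so $1/\det(M-H)$ is a convergent Gaussian integral over a vector $\phi\in\mathbb C^n$. Averaging over $C\phi$ and setting $t=|\phi|^2$, we find that $Z_{-1}$ equals

$$
Z_{\rm an}=\frac{m^{-\nu}}{(n-1)!}\int_0^\infty dt\,\frac{t^{n-1}}{(1+t)^{n+\nu}}\,e^{-Mt+\mu^2t/(1+t)} . \tag{4.5}
$$

This is the analytic continuation of the result of [8] for imaginary chemical potential. The integral defines $Z_{\rm an}$ for all $m>0$.

## 5 Bosonic Partition Function for Real Chemical Potential

From now on $m>0$ and $\mu>0$. We first describe the large $n$ result, then remove the cancellations in (4.4) at finite $n$, and finally take the limit.

### 5.1 The Mean Field Result

Write $Z_1=Z_1^++Z_1^-$ for the contributions of $S>\mu^2$ and $S<\mu^2$ to (4.2). Their exponential rates are $\varphi_\pm(m)$, where

$$
\varphi_\pm(y)=\max_s\big[\log|s^2-\mu^2|-(s-y)^2\big]. \tag{5.1}
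$$

The maximum is over $s>\mu$ for $\varphi_+$ and over $|s|<\mu$ for $\varphi_-$. By strict concavity the maximizers $s_\pm(y)$ are unique. They solve $s-h(s)=y$ with $h(s)=s/(s^2-\mu^2)$. An omitted argument means $y=m$.

The difference $\varphi_+-\varphi_-$ increases with $m$, starting from $-1-\mu^2-\log\mu^2$. For $\mu>\mu_c=0.527\ldots$ it vanishes at a unique mass $m_c(\mu)$, which is the first order line of the fermionic theory.

The boundary of the eigenvalue support found in [6] meets the real axis where $\mu^2(1-2\delta)^2=\delta$, that is, at

$$
m_\pm^2=\mu^2-\frac12-\frac{1\mp\sqrt{1+8\mu^2}}{8\mu^2} . \tag{5.2}
$$

The inner edge exists only for $\mu>1$, and we set $m_-=0$ otherwise.

The heuristic argument of [4, 8, 16] writes $1/\det D=(\det D)^*/|\det D|^2$ and assumes that the average factorizes inside the support. Without using this assumption, we will show that

$$
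f\equiv\lim_{n\to\infty}\frac1n\log|Z_{-1}|=\begin{cases}-\varphi_+,&m\ge m_+,\\ \beta+\max(\varphi_+,\varphi_-),&m_-\le m\le m_+,\\ -\varphi_-,&m\le m_- .\end{cases} \tag{5.3}
$$

Exactly at $m=m_c$ the limit is taken over even $n$, because for odd $n$ the two phases contribute with opposite signs. We will also show that $m_-<m_c<m_+$ for all $\mu>\mu_c$, and that for $m_-<m<m_+$

$$
Z_{-1}=\frac{Z_{\rm pq}}n\sum_\pm a_\pm Z_1^\pm\,\big(1+o(1)\big),\qquad a_\pm=\frac{2m\,(s_\pm^2-m^2)}{(s_\pm^2-\mu^2)^2\,(2s_\pm-m/\delta)}>0 . \tag{5.4}
$$

### 5.2 The Finite $n$ Partition Function

We write (4.4) in the variables of (2.8), with $X=\xi^2=\mu^2r$, $z=\xi+i\eta$ and $\omega=\sqrt{M+k^2}$:

$$
Z_{-1}=\frac\kappa{m^\nu}\int_0^{\mu^2}\!dX\,X^\nu(\mu^2-X)^{n-2}e^{2X}\!\int\!\frac{d\mathbf k}{\pi^{\nu+1}}\int_{{\rm Re}\,z=\xi}\!\frac{dz}{i}\,\frac{e^{(z-\xi)^2-k^2}F\big((2\xi-z)^2-k^2,X\big)}{\omega^2-z^2}. \tag{5.5}
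$$

Now move the contour to ${\rm Re}\,z=0$. The shifted integral is analytic in $m>0$. For $m>\mu$ no pole is crossed, so the shifted integral equals $Z_{\rm an}$ there, and hence for all $m>0$.

For $\omega<\xi$ the pole at $z=\omega$ contributes $-\pi/\omega$ times the numerator. As integration variable we use the argument of $F$ at the pole, $M'=m'^2=M+4\xi(\xi-\omega)$. We define

$$
\begin{aligned}
\Delta&=\big[X-\tfrac14(m+m')^2\big]\big[X-\tfrac14(m-m')^2\big],\\
U&=e^{(M-M')/2}\,|\Delta|^{\nu-\frac12},\\
\Omega&=\kappa\gamma_\nu\, m^{-\nu}S^\nu\big[(\mu^2-X)(S-\mu^2)\big]^{n-2}(S-X)\,e^{X-S}.
\end{aligned} \tag{5.6}
$$

Then $k^2=\Delta/X$, the measure $X^\nu d\mathbf k/(\pi^\nu\omega)$ becomes $\gamma_\nu\Delta^{\nu-1/2}dM'$, and $(\omega-\xi)^2-k^2=\frac12(M+M')-X$. Inserting (4.3), we obtain

$$
Z_{-1}=Z_{\rm an}-\theta(\mu-m)\int_M^{\mu^2}dX\int_0^\infty dS\;\Omega\int_M^{(2\xi-m)^2}dM'\,U\,{\cal I}(SM') . \tag{5.7}
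$$

At small mass the two terms nearly cancel. To carry out the cancellation exactly we use the following identity, derived in Appendix B:

$$
Z_{\rm an}=\int_0^{\mu^2}dX\int_{\mu^2}^\infty dS\;\Omega\,\Big[Q+\theta(2\xi-m)\int_0^{(2\xi-m)^2}dM'\,U\,{\cal I}(SM')\Big], \tag{5.8}
$$

$$
Q=\frac1\pi\int_{(2\xi-m)^2}^{(2\xi+m)^2}dM'\,U\,{\cal K}(SM')+\theta(2\xi-m)\sum_{l=0}^{\nu-1}\frac{(-\partial_{M'})^lU\big|_{M'=0}}{(\nu-1-l)!\,S^{l+1}} . \tag{5.9}
$$

The part $M'>M$ of the ${\cal I}$ integral in (5.8) cancels the part $S>\mu^2$ of the second term in (5.7). With $x=(m+m')/2$ we arrive at $Z_{-1}=J_0+J_++J_-$, where

$$
\begin{aligned}
J_0&=\int_0^{\mu^2}dX\int_{\mu^2}^\infty dS\;\Omega\,Q,\\
J_+&=\int_0^MdM'\int_{x^2<X<\mu^2}dX\int_{\mu^2}^\infty dS\;\Omega\,U\,{\cal I}(SM'),\\
J_-&=-\int_M^\infty dM'\int_{x^2<X<\mu^2}dX\int_0^{\mu^2}dS\;\Omega\,U\,{\cal I}(SM').
\end{aligned} \tag{5.10}
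$$

The integrand of $J_+$ is positive, and that of $J_-$ has the sign of $(-1)^n(X-S)$. For $\nu=0$, the terms $J_0$ and $J_+$ are the counterparts of the two terms in the microscopic result of [4]. The term $J_-$ describes the dense phase.

### 5.3 Large $n$ Limit

We rescale $M$, $M'$, $X$, $S$ and $\mu^2$ by $n$, and set $y=m'$ and $s=\sqrt S$. Up to subexponential factors, the moduli of the integrands in (5.7) and in $J_\pm$ are $e^{n\Psi}$, with

$$
\Psi=2-2\mu^2-\log\mu^2+X+\log(\mu^2-X)+\frac{m^2+y^2}2+\log|s^2-\mu^2|-(s-y)^2 . \tag{5.11}
$$

The constraint is $X\ge x^2$, where $x=(m+y)/2$.

The same exponent and constraint bound $J_0$, with $y=-m'$ in the first term of $Q$ and $y=0$ in the second. The singularity of ${\cal K}$ at $M'=0$ is uniformly integrable: in terms of the angle $\psi$ of Appendix B, the measure is $\sin^{2\nu}\psi\,d\psi$ and $M'\ge M\sin^2\psi$.

All variables are real. By Laplace's method each integral is therefore at most $e^{n\max\Psi+o(n)}$. For $J_\pm$ this bound is attained if the maximum is unique and $S\ne X$ there. Maximizing over $X$ and $s$, which gives unique maximizers, leaves

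$$
G_\pm(y)=2-2\mu^2-\log\mu^2+b(x)+\frac{m^2+y^2}2+\varphi_\pm(y). \tag{5.12}
$$

These functions tend to $-\infty$ as $|x|\to\mu$, and $G_\pm(m)=\beta+\varphi_\pm$ for $m<\mu$. In Appendix C we prove three further properties.

1. On $|x|<\mu$, $G_+$ has exactly one stationary point $y_+$, and $G_+(y_+)=-\varphi_+$. On $y\ge m$, $G_-$ has at most one stationary point $y_-$. If it exists, then $G_-(y_-)=-\varphi_-$ and $s^2<X$ there.
2. For $m<\mu$, the derivative $G_\pm'(m)$ has the sign of $m_\pm-m$. For $m\ge m_-$ we also have $\delta<1$ and $G_\pm'(m)=2s_\pm-m/\delta$.
3. We have $\varphi_+>\varphi_-$ for $m\ge m_+$, and $\varphi_->\varphi_+$ for $m\le m_-$.

Property 3 shows that $m_-<m_c<m_+$. We now treat the three regions in turn.

**The region $m>m_+$.** The exponent of (4.5) is $1-m^2t+\log\frac t{1+t}+\frac{\mu^2t}{1+t}$. It is concave, with maximum $-\varphi_+$ at $t=(s_+-m)/m$. For $m\ge\mu$ we have $Z_{-1}=Z_{\rm an}$. For $m<\mu$ both $G_\pm$ decrease on $y\ge m$. By property 3, the rate of the second term in (5.7) is then at most $G_+(m)$, which is smaller than $G_+(y_+)=-\varphi_+$. Hence $Z_{-1}/Z_{\rm an}\to1$ exponentially fast.

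**The region $m_-\le m\le m_+$.** Here $G_+$ increases on $y\le m$. Therefore $J_+$ has rate $\beta+\varphi_+$, while the rate of $J_0$ is at most $G_+(0)$, which is strictly smaller. The function $G_-$ decreases on $y\ge m$, and at $y=m$ we have $s_-^2<m^2=X$. Thus $(-1)^nJ_-$ is positive for large $n$ and has rate $\beta+\varphi_-$.

**The region $m<m_-$.** The estimates of $J_0$ and $J_+$ are unchanged. Now $G_-'(m)>0$, so $y_-$ exists and $(-1)^nJ_-$ has rate $-\varphi_-$. This term dominates because $-\varphi_->\beta+\varphi_->\beta+\varphi_+$.

At $m=m_\pm$ we have $y_\pm=m$, so adjacent expressions agree. This completes the derivation of (5.3).

To obtain (5.4), let $m_-<m<m_+$ and use $y$, $X-x^2$ and $s$ as variables in $J_\pm$. The maximum is at $y=m$, $X-x^2=0$, $s=s_\pm$. The exponent has nonzero slope in the first two variables and is nondegenerate in the third. At $y=m$ the $X$ and $S$ integrals are those of $Z_{\rm pq}Z_1^\pm$, see (3.2) and (4.2), with the insertion

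$$
\frac{S-X}{(S-\mu^2)^2}\;\to\;\frac{s_\pm^2-m^2}{(s_\pm^2-\mu^2)^2}.
$$

The endpoint integral over $M'$, including the overall sign of $J_-$, supplies the factor $2m/(nG_\pm'(m))$. This gives (5.4).

We define the chiral condensate and the baryon density by $\Sigma=-\frac12\partial_mf$ and $n_B=\mu-\frac12\partial_\mu f$, where the term $\mu$ restores the normalization of [8]. With $s$ the maximizer belonging to the larger of $\varphi_\pm$, they are:

| Region | $\Sigma$ | $n_B$ |
|---|---|---|
| $m>m_+$ or $m<m_-$ | $s-m$ | $\mu+\dfrac{\mu}{\mu^2-s^2}$ |
| $m_-<m<m_+$ | $\dfrac m\delta-m-s$ | $3\mu+\dfrac1\mu-\dfrac\mu\delta-\dfrac\mu{\mu^2-s^2}$ |

Both observables jump at $m_c$, by the same amount in absolute value as in the fermionic theory. At $m_\pm$ the adjacent free energies differ by $\beta+2\varphi_\pm$. Its mass derivative, $4s_\pm-2m/\delta$, has a simple zero there by (C.3), so these transitions are of second order.

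For $m\to0$ the density becomes $4\mu$, $3\mu-1/\mu$ and $\mu+1/\mu$ on the intervals $\mu<\mu_c$, $\mu_c<\mu<1$ and $\mu>1$, respectively. This reproduces the massless result of [8]. For small $\mu$ we have $m_+\approx2\mu^2$, which is the transition at $\mu=m_\pi/2$ of [4].

## 6 Conclusions

We have obtained the bosonic partition functions of the Stephanov model at nonzero mass and arbitrary topological charge without a joint eigenvalue density. The persistence of the fermionic transition, found in [8] at a single point of the phase diagram, holds along the entire first order line. The reason is that this line lies inside the eigenvalue support, where the bosonic partition function contains the fermionic one as a factor.

We have also answered the question raised in [10]. Continuation from imaginary chemical potential is exact for $m\ge\mu$ and exponentially accurate for $m>m_+$, but it misses all of the transitions in (5.3).

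The finite $n$ results (3.1) and (4.4) hold for complex $m$ and $\mu$. Our large $n$ analysis relies on real integrands, and we have not extended it to complex parameters.

## Appendix A: The Logarithmic Divergence

We start from $Z_\epsilon=\pi^{-2n-\nu}\int d\phi\,e^{-\epsilon^2|\phi|^2}\langle e^{-|D\phi|^2}\rangle$. Write $\phi=(\sqrt{t_1}\,u,\sqrt{t_2}\,v)$ with $t_1=\tau\rho$ and $t_2=\tau/\rho$. In the notation of section 2.2,

$$
|D\phi|^2=t_2|\Pi_uAv|^2+t_1|\Pi_vBu|^2+t_2|p+m\rho|^2+t_1|q+m/\rho|^2 .
$$

The Gaussian average of the first two terms gives

$$
Z_\epsilon=2\int\frac{d\tau}\tau\frac{d\rho}\rho\,e^{-\epsilon^2\tau(\rho+1/\rho)}R, \tag{A.1}
$$

$$
R=\frac{t_1^{n+\nu}t_2^n\,\Big\langle e^{-|\mu|^2\left[\frac{t_2(1-|w|^2)}{1+t_2}+\frac{t_1(1-r)}{1+t_1}\right]-t_2|p+m\rho|^2-t_1|q+m/\rho|^2}\Big\rangle_{u,v,c}}{(n+\nu-1)!\,(n-1)!\,(1+t_1)^{n-1}(1+t_2)^{n+\nu-1}} .
$$

Since $\mu_R\ne0$, the linear map $(c,w)\mapsto(p,q^*)$ is invertible. For $n\ge3$ the pair $(p,q)$ therefore has a continuous density bounded by a Gaussian. Let $W(p,q)$ be this density weighted by $e^{-|\mu|^2(2-|w|^2-r)}/[(n+\nu-1)!(n-1)!]$. It is invariant under $(p,q)\to(e^{i\chi}p,e^{-i\chi}q)$. For $\tau\to\infty$ at fixed $\rho$ we get

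$$
R\to\pi^2\rho^{2\nu}\,W(m\rho,m/\rho).
$$

The Gaussian bound also implies, with constants $K_i>0$,

$$
R\le K_1\,\frac{t_1}{1+t_1}\,\frac{t_2}{1+t_2}\,\exp\Big[-K_2\Big(\frac{t_1}{1+t_2}+\frac{t_2}{1+t_1}\Big)\Big].
$$

The region $\tau\le1$ thus contributes a bounded amount to (A.1). For $\tau\ge1$ we have $R\le K_1e^{-K_3(\rho+1/\rho)}$. Dominated convergence gives

$$
Z_{\rm pq}=2\pi^2\int\frac{d\rho}\rho\,\rho^{2\nu}W(m\rho,m/\rho)=\frac{\pi}{|m|^{2\nu}}\int\frac{d^2p}{|p|^2}\,|p|^{2\nu}\,W(p,M/p).
$$

The last integral is the density of $\lambda=pq$ at $\lambda=M$ in the measure $|p|^{2\nu}W\,d^2p\,d^2q$. By the change of variables leading from (2.6) to (2.9), it equals $\int dr\,\sigma(M,r)/\pi$. This proves (3.1).

## Appendix B: Representation of the Analytic Part

Let $\mathbf s\in\mathbb R^{2\nu+2}$ and $S=\mathbf s^2$. For any complex vector $\mathbf z$, (4.3) can be written as

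$$
F(\mathbf z^2,X)=\int\frac{d\mathbf s}{\pi^{\nu+1}}\,e^{-(\mathbf s-\mathbf z)^2}(S-\mu^2)^{n-2}(S-X).
$$

We insert this into (5.5) on the contour $z=it$, taking $\mathbf K=(t,\mathbf k)$, $\boldsymbol\xi=(\xi,\mathbf 0)$ and $\mathbf z=2\boldsymbol\xi-i\mathbf K$. The exponent of the numerator becomes $-3X-S+4\,\mathbf s\cdot\boldsymbol\xi-2i\mathbf K\cdot(\mathbf s-\boldsymbol\xi)$. Using

$$
\int\frac{d\mathbf K}{\pi^{\nu+1}}\,\frac{e^{-2i\mathbf K\cdot\boldsymbol\alpha}}{M+\mathbf K^2}=2M^\nu{\cal K}(M\boldsymbol\alpha^2),
$$

where the Fourier transform is paired with a Schwartz function of $\mathbf s$, we find

$$
Z_{\rm an}=\frac1{\gamma_\nu}\int_0^{\mu^2}\!dX\int_0^\infty\! dS\;\Omega\,X^\nu e^{-2X}\,T,\qquad T=\frac{2M^\nu}{\nu!}\Big\langle e^{4\mathbf s\cdot\boldsymbol\xi}\,{\cal K}\big(M(\mathbf s-\boldsymbol\xi)^2\big)\Big\rangle_\psi . \tag{B.1}
$$

The average is over the angle $\psi\in[0,\pi]$ between $\mathbf s$ and $\boldsymbol\xi$, with measure $\nu!\sin^{2\nu}\psi\,d\psi/[\sqrt\pi\,\Gamma(\nu+\frac12)]$.

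Under $X\leftrightarrow S$, the function $T$ is symmetric and $\Omega X^\nu e^{-2X}$ is antisymmetric. The region $S<\mu^2$ therefore contributes zero, and we only need $T$ for $S>X$.

Let $R^2=z_1^2+z_2^2-2z_1z_2\cos\psi$ with $z_1>z_2$. Gegenbauer's expansions of $R^{-\nu}K_\nu(R)$ and $e^{z_3\cos\psi}$ [17], together with orthogonality, give

$$
\big\langle e^{z_3\cos\psi}R^{-\nu}K_\nu(R)\big\rangle_\psi=\frac{4^\nu\,\nu!^2}{(z_1z_2z_3)^\nu}\sum_{l\ge0}N_l\,K_{\nu+l}(z_1)\,I_{\nu+l}(z_2)\,I_{\nu+l}(z_3),
$$

where $N_l$ is the number of spherical harmonics of degree $l$ on $S^{2\nu+1}$. In our case $(z_1,z_2,z_3)=(2m\sqrt S,\,2m\xi,\,4\xi\sqrt S)$. For $m>2\xi$ we also have $z_1>z_3$, so we may interchange $z_2$ and $z_3$. The average in (B.1) then becomes

$$
\big\langle e^{2m\xi\cos\psi}\,{\cal K}(SM')\big\rangle_\psi,\qquad M'=M+4X-4m\xi\cos\psi .
$$

Since $-\Delta=MX\sin^2\psi$, the substitution $M'=y^2$ yields

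$$
\frac{X^\nu e^{-2X}T}{\gamma_\nu}=\frac1\pi\int_{m-2\xi}^{m+2\xi}2y\,dy\;e^{(M-y^2)/2}(-\Delta)^{\nu-\frac12}\,\frac{K_\nu(2y\sqrt S)}{(y\sqrt S)^\nu} . \tag{B.2}
$$

This is the bracket in (5.8) for $m>2\xi$.

To reach $m<2\xi$ we set $y=m+2\xi\tau$, so that

$$
-\Delta=X(1-\tau^2)(m+\xi\tau-\xi)(m+\xi\tau+\xi).
$$

Both sides of (B.2) are analytic in $m$ for $0<\arg m<\pi/4$. We continue through this sector to real $m<2\xi$. The interval $y>2\xi-m$ gives the first term of $Q$.

On $|y|<2\xi-m$ the factor $(-\Delta)^{\nu-1/2}$ becomes $-i(-1)^\nu|\Delta|^{\nu-1/2}$, and the contour passes above $y=0$. For negative $y$ the last factor of (B.2) equals ${\cal K}(Sy^2)-i\pi(-1)^\nu{\cal I}(Sy^2)$. The ${\cal K}$ terms cancel between $y$ and $-y$, and the ${\cal I}$ term gives $\int_0^{(2\xi-m)^2}dM'\,U\,{\cal I}(SM')$.

Finally, the small semicircle around $y=0$ contributes $-2(-1)^\nu\,{\rm Res}_{M'=0}\,U\,{\cal K}_{\rm pole}(SM')$, where

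$$
{\cal K}_{\rm pole}(z)=\frac12\sum_{l=0}^{\nu-1}\frac{(-1)^{\nu-1-l}\,l!}{(\nu-1-l)!\;z^{l+1}}
$$

is the pole part of ${\cal K}$. This is the sum in (5.9), and (5.8) follows.

## Appendix C: Analysis of the Exponents

**Property 1.** Let $s=s_\pm(y)$ and $x=(m+y)/2$. For $G_-$ we only consider $y\ge m$, so that $s>0$ and $x>0$. Using $\varphi_\pm'(y)=2(s-y)$ and $y=s-h(s)$, we find

$$
G_\pm'(y)=s+h(s)+\theta(x^2-\mu^2+1)\,\big(x+h(x)\big). \tag{C.1}
$$

If $x^2\le\mu^2-1$, this is positive. For $G_+$ the reason is that $s>\mu$. For $G_-$, the inequality $s+h(s)\le0$ would imply both $s^2\ge\mu^2-1$ and $y\ge2s$. The latter gives $x>s$, a contradiction.

At a stationary point we therefore have $X=x^2$ and

$$
0=s+x+h(s)+h(x)=(s+x)\Big[1-\frac{sx-\mu^2}{(s^2-\mu^2)(\mu^2-x^2)}\Big].
$$

On both branches $s+x>0$. With $\alpha=s-x$ and $L=sx-\mu^2$ it follows that

$$
L=(s^2-\mu^2)(\mu^2-x^2)=\mu^2\alpha^2-L^2 , \tag{C.2}
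$$

where the second equality is an algebraic identity.

Set $t=m+\alpha$. From $s-h(s)=2x-m$ and (C.2) we get $t=x+h(s)=\mu^2\alpha/L$. Hence $t^2-\mu^2=\mu^2/L$ and $h(t)=\alpha$, which means $t-h(t)=m$. For $G_+$ we have $L>0$ and $\alpha>0$, so $t=s_+(m)$. For $G_-$ we have $L<0$, so $t=s_-(m)$ and $\alpha=h(t)<0$.

In both cases $t$ determines $s-x$ and $sx$, and the condition $s+x>0$ then fixes the stationary point uniquely. For $G_+$ it exists because $G_+\to-\infty$ at both ends of the interval. The stationary value is

$$
G_\pm=2+\log\frac{|L|}{\mu^2}+2L-\alpha^2-2m\alpha=-\log|t^2-\mu^2|+\alpha^2=-\varphi_\pm ,
$$

where we used $t\alpha-L=1$.

**Property 2.** The polynomial $P(\delta)=\mu^2(1-2\delta)^2-\delta$ has roots $0<\delta_1<\frac12<\delta_2$, which correspond to $m_+$ and $m_-$. Since $P(1)=\mu^2-1$ and $P(\mu^2)=4\mu^4(\mu^2-1)$, we always have $\delta_1<\mu^2$. Moreover, $\delta_2<1$ for $\mu>1$, and $\delta_2\ge1\ge\mu^2$ otherwise.

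Consequently $\delta\ge1$ occurs only for $m<m_-$, and then both $G_\pm'(m)$ are positive by the remark after (C.1). For $\delta<1$, (C.1) gives $G_\pm'(m)=2(s_\pm-\tilde s)$ with $\tilde s=m/2\delta$.

The cubic $(s-m)(s^2-\mu^2)-s$ has roots $s_+$, $s_-$ and a third root $s_3<-\mu$. Evaluating it at $\tilde s$ gives

$$
(\tilde s-s_+)(\tilde s-s_-)\,\frac{\tilde s-s_3}{\tilde s}=(1-2\delta)(\tilde s^2-\mu^2)-1=\frac{1+2\delta}{4\delta^2}\,P(\delta). \tag{C.3}
$$

For $\delta_1<\delta<\delta_2$ this shows $s_-<\tilde s<s_+$. If $P\ge0$, the middle expression shows that $\tilde s-\mu$ has the sign of $1-2\delta$. Thus $\tilde s\ge s_+$ for $\delta\le\delta_1$, and $\tilde s\le s_-$ for $\delta\ge\delta_2$, with equality only at the roots. This is property 2.

**Property 3.** At $m=m_+$, or at $m=m_->0$, set $\varepsilon=|1-2\delta|<1$. Then $\mu^2=\delta/\varepsilon^2$ and $m^2=\delta(1-\varepsilon^2)/\varepsilon^2$. The inequality $\log z\le\varepsilon z-1-\log\varepsilon$ gives

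$$
\varphi_\pm\le-1-\log\varepsilon+\max_{s\in\mathbb R}\big[\pm\varepsilon(s^2-\mu^2)-(s-m)^2\big]=\delta-1-\log\varepsilon .
$$

The bound is the same for both signs. The maximum is attained at $s=m/(1\mp\varepsilon)$, where $\pm\varepsilon(s^2-\mu^2)=2\delta/(1\mp\varepsilon)$. Equality therefore holds if and only if $2\delta=1\mp\varepsilon$.

At $m_+$ this is true only for the upper sign, so $\varphi_+>\varphi_-$. At $m_-$ it is true only for the lower sign, so $\varphi_->\varphi_+$. Property 3 follows because $\partial_m(\varphi_+-\varphi_-)=2(s_+-s_-)>0$.
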